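\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\NN}{\mathbb N}\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\renewcommand{\P}{\mathcal P}\renewcommand{\S}{\mathcal S}
\newcommand{\C}{\mathcal C}\newcommand{\E}{\mathcal E}\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}\newcommand{\N}{\mathcal N}\newcommand{\A}{\mathcal A}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\trp}{Trop}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title{Undecidability of approximating tropical curves in planes}
\author{Claude}
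\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a finite list of directions in a fan tropical plane is the list of directions of the punctures of an algebraic curve in the corresponding complex plane. The plane and all the directions but one can be kept fixed, and the integer slopes allowed for the last one can form any recursively enumerable set. When weights are prescribed, we show that every Diophantine equation is the exact obstruction to approximability along an affine family of fan tropical curves. For approximations by rational curves, this already happens in the standard tropical plane in $\RR^3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction/Main results}

\subsection{Background}
A tropical variety is \textbf{approximable} if it is a limit of amoebas of complex algebraic varieties. Tropical hypersurfaces and rational tropical curves in $\RR^N$ are always approximable. This is no longer true when the curve is required to lie in a surface. Near any of its points, a non-singular tropical surface is a fan tropical plane and a tropical curve is a fan. This led Brugall\'e and Shaw \cite[Questions 1.1 and 1.2]{BS} to the following local problem.

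\begin{ques}\label{q:main}
Let $\P\subset(\CC^*)^N$ be a plane. Which fan tropical curves in $\trp(\P)$ come from algebraic curves in $\P$? Which tropical morphisms from a fan to $\trp(\P)$ come from proper maps of punctured Riemann surfaces to $\P$?
\end{ques}

They derived obstructions from intersection theory, and classified the finely approximable irreducible curves with at most three rays. Gathmann, Schmitz and Winstel \cite{GSW} gave an algorithm which tests one weighted fan curve at a time, and observed from their computations that a simple general rule looks unlikely. The aim of this paper is to show that a general classification would have to solve Hilbert's tenth problem.

\subsection{Overview of the paper}
Precise definitions are given in Section \ref{s:prel}. We call \textbf{star} a finite list of primitive integer vectors in $\trp(\P)$, repetitions being allowed. A star is \textbf{coarsely approximable} in $\P$ if there is a proper map from a punctured Riemann surface to $\P$ with one puncture for each vector of the list, going to infinity in that direction. It is \textbf{finely approximable} if the Riemann surface can be chosen connected and the map birational onto its image. So we prescribe the shape of a tropical morphism and leave its weights free.

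When $\P$ is a line, Riemann's existence theorem shows that a star is coarsely approximable if and only if it contains every ray of $\trp(\P)$. Our main result describes what happens in dimension 2.

\begin{thm}\label{t:main}
Let $\S$ be any recursively enumerable set of integers $q\ge2$. There exist a plane $\P$ defined over $\overline\QQ$, vectors $v_1,\dots,v_s\in\trp(\P)$, and two vectors $u,u'$ spanning a face of $\trp(\P)$, such that for every integer $q\geq 2$ the star
$$\Sigma_q=(v_1,\dots,v_s,\ qu+u')$$
is finely approximable in $\P$ if $q\in\S$, and is not coarsely approximable in $\P$ if $q\notin\S$.

In particular, there exist a plane $\P$ and an integer $s$ such that no algorithm decides which stars with $s+1$ edges are approximable in $\P$.
\end{thm}

For instance, one can arrange that $\Sigma_q$ is approximable exactly when $q$ is prime. The fan $\trp(\P)$ in the theorem is simply a product of two tropical lines.

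Approximability may depend on $\P$ and not only on $\trp(\P)$, see \cite[Remark 1.7]{BS}. The problem remains undecidable when only tropical data are given.

\begin{cor}\label{c:pairs}
There exists a fan tropical plane $P$ such that no algorithm decides whether a given star in $P$ is approximable in at least one plane realising the matroid of $P$.
\end{cor}

We then turn to Question \ref{q:main} with prescribed weights. Each single instance is now decidable, since the degree is known. However, the answer can be an arbitrary polynomial condition on the weights. We write $\NN=\ZZ_{\ge0}$.

\begin{thm}\label{t:weights}
For every $Q\in\ZZ[z_1,\dots,z_r]$, there exist a plane $\P$ defined over $\QQ$ and fan tropical curves $C_0,\dots,C_r\subset\trp(\P)$ with the following properties. The curves
$$C_z=C_0+z_1C_1+\dots+z_rC_r,\qquad z\in\NN^r,$$
all have the same support. The curve $C_z$ is finely approximable in $\P$ if $Q(z)=0$, and is not coarsely approximable otherwise. Moreover $mC_z$ is finely approximable for all $z$ and all $m\ge2$.
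\end{thm}

The planes in these statements are complements of many lines. For rational curves four lines are enough, so all the arithmetic is carried by the tropical morphism.

\begin{thm}\label{t:standard}
Let $\P_0=\{X_1+X_2+X_3=1\}\subset(\CC^*)^3$. For every $Q\in\ZZ[z_1,\dots,z_r]$, there is a family $(f_z)_{z\in\NN^r}$ of tropical morphisms from fans to $\trp(\P_0)$ such that $f_z$ is approximable in $\P_0$ by a rational curve if and only if $Q(z)=0$. The approximation is then fine.

The morphism $f_z$ has a fixed number of edges whose vectors are affine functions of $z$. Its other edges have vector $(0,0,-1)$, and their number is an affine function of $z$.
\end{thm}

In other words, deciding which multiplicities of roots occur in a polynomial identity $a+b+c+d=0$ involves all Diophantine equations. With three terms this is the Hurwitz existence problem, which is a question about permutations.

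Section \ref{s:norm} gives an obstruction to approximability in the form of a congruence between rational functions of one variable. In Section \ref{s:conv} we prove that for a large class of curves it is the only obstruction, and we control the number of punctures of the approximation. In Section \ref{s:stars} we encode Diophantine systems in this congruence, and prove Theorem \ref{t:main} and Corollary \ref{c:pairs}. Theorems \ref{t:weights} and \ref{t:standard} are proved in Section \ref{s:weights}.

\subsection{Related works}
Obstructions for curves in planes are given in \cite{BK,BS,GSW}, and the algorithm of \cite{GSW} is extended beyond fans in \cite{BG}. Brugall\'e and Shaw distinguish the obstructions due to an excess of singularities from those due to a dependence between the conditions imposed on the curve. Ours are of the second kind.

Universality theorems are known for realisation spaces of tropical fans \cite{KP} and for spaces of tropical maps \cite{CNS}. They concern moduli spaces of finite type, whose emptiness is decidable. Realisability without weights was considered by Yu \cite{Yu} in connection with algebraic matroids. The recognition of these matroids is undecidable in positive characteristic \cite{BY}, but decidable over $\CC$. Unknown exponents also lead to undecidability in the search for short polynomials in an ideal \cite{Short}.

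The congruence of Section \ref{s:norm} is an instance of the reciprocity law behind generalised Jacobians \cite{Se}. A subvariety of a unipotent Picard group can meet a lattice in a non-linear set. This idea was used by Cutkosky, Herzog and Reguera \cite{CHR} to produce irrational Poincar\'e series, and it underlies Theorem \ref{t:weights}. Theorem \ref{t:main} needs more, because a star prescribes no weight at all. The linear relations between the weights, the equality of the multiplicities of the free punctures, and the integrality of the unknowns must all be forced by the geometry. The function $X_2$ of Section \ref{s:std} comes from Belyi's second proof of his theorem \cite{Be}. The only result we use from logic is the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma}, which says that recursively enumerable sets of integers are Diophantine.

\section{Preliminaries}\label{s:prel}

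\subsection{Planes, tropical curves and morphisms}
A \textbf{plane} $\P\subset(\CC^*)^N$ is the complement of $N+1$ non-concurrent lines $\{\ell_i=0\}$ in $\CC P^2$, embedded by the functions $X_i=\ell_i/\ell_0$. The fan $\trp(\P)$ depends only on the matroid of the arrangement.

Let $\F:\C\to\P$ be a proper algebraic map from a punctured Riemann surface, possibly disconnected. The \textbf{vector} of a puncture $p$ is
$$-(\ord_pX_1,\dots,\ord_pX_N)\in\trp(\P)\setminus\{0\}.$$
It is the product of a positive integer, the \textbf{weight} of $p$, and a primitive vector, the \textbf{direction} of $p$. The tropical morphism $\trp(\F)$ is the list of these vectors. Adding up the weights in each direction gives the fan tropical curve of $\F$. A tropical morphism or curve obtained in this way is \textbf{coarsely approximable}. It is \textbf{finely approximable} if $\C$ can be chosen connected and $\F$ birational onto its image.

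\subsection{Products of two lines}
Let $M\in\CC[x]$ be a polynomial of degree $\mu\geq1$ with $M(0)=0$, and let $A\subset\CC$ be a finite set containing no root of $M$. We put $\overline A=A\cup\{\infty\}$ and
$$\P_{M,A}=\{(x,y)\in\CC^2\ |\ M(x)\ne0,\ x\notin A,\ y\ne0,1\}.$$
This is a plane, and its tropicalisation is the product of two tropical lines. The first line has a ray $u_c$ for each $c\in\overline A\cup M^{-1}(0)$, and the second has rays $u'_0,u'_1,u'_\infty$. If $x$ tends to $c$ with order $i$ and $y$ tends to $c'$ with order $j$ at a puncture, its vector is $iu_c+ju'_{c'}$. A term is omitted when the limit is not one of the removed points.

For $c\in\overline A$ and a fraction $\gamma=j/i$ in lowest terms with $i>0$, and for a root $\rho$ of $M$ of multiplicity $k_\rho$, we set
$$v_{c,\gamma}=\begin{cases}iu_c+ju'_0&\text{if }j\ge0,\\ iu_c-ju'_\infty&\text{if }j\le0,\end{cases}
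\qquad v_\rho=u_\rho+k_\rho u'_1.$$
The directions $v_{c,\gamma}$, $v_\rho$, $u'_1$ and $u'_\infty$ are called \textbf{admissible}. Note that $u'_0$ is not admissible.

Let $C$ be a weighted fan with admissible directions. Denote by $\omega(v)$ the weight of $v$, and put
$$\omega_{c,\gamma}=\omega(v_{c,\gamma}),\qquad w_c=\sum_{\gamma=j/i}j\,\omega_{c,\gamma},\qquad d=\omega(u'_\infty).$$
The fan $C$ is balanced if and only if there is an integer $n$ such that, for all $c\in\overline A$ and all $\rho$,
\begin{equation}\label{e:bal}
\sum_{\gamma=j/i}i\,\omega_{c,\gamma}=\omega(v_\rho)=n,\qquad d=\sum_{c\in\overline A}w_c,\qquad
\omega(u'_1)=\sum_{c\in\overline A}\ \sum_{\gamma=j/i>0}j\,\omega_{c,\gamma}-\mu n.
\end{equation}
Thus the numbers $\omega_{c,\gamma}$ determine a tropical curve $C$. We attach to it the rational function
$$\Phi_C=\prod_{c\in A}(1-x/c)^{w_c}.$$

\section{Obstructions coming from the norm}\label{s:norm}

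\begin{prop}\label{p:norm}
Let $\F:\C\to\P_{M,A}$ be a proper map whose punctures have admissible directions, and let $C$ be its tropical curve. Let
$$G=\prod_p(1-x/x(p))^{\omega_p},$$
where $p$ runs over the punctures of direction $u'_\infty$ and $\omega_p$ is the weight of $p$. Then $G$ has degree $d(C)$, has no root in $A$, and satisfies
$$\Phi_C\equiv G\pmod M.$$
\end{prop}

\begin{proof}
The function $x$ is not constant on any component of $\C$, since otherwise a zero of $y$ would be a puncture of direction $u'_0$. Let $\nu\in\CC(x)$ be the product of the values of $y$ on all the sheets of $x$.

Every puncture over a root $\rho$ of $M$ has direction $v_\rho$. Hence $y=1+O(|x-\rho|^{k_\rho})$ on each sheet, and $\nu\equiv1\pmod M$. The order of $\nu$ at a point is the sum of the orders of $y$ over this point, so $\nu$ and $\Phi_C/G$ have the same divisor on $\CC$. Both are equal to 1 at $x=0$, so they coincide.
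\end{proof}

\begin{exa}
If $M=x^3$ and $d(C)=1$, the congruence forces the quadratic relation $\left(\sum_{c\in A} w_c/c\right)^2=\sum_{c\in A} w_c/c^2$.
\end{exa}

\section{Approximations with prescribed punctures}\label{s:conv}

In this section we prove a converse to Proposition \ref{p:norm}. We fix $\P=\P_{M,A}$ and a finite set $\E$ of lines of $\CC^2$ which meet $\P$. The set $\E$ is needed only for Corollary \ref{c:pairs}, and can be taken empty elsewhere.

We also fix an integer $R\ge R_0$, where $R_0>5\mu$ depends only on $M,A,\E$ and is specified in the proof of Lemma \ref{l:van}. We consider two choices of sets of slopes $J_c$, for $c\in\overline A$.
\begin{itemize}
\item[(I)] $J_c=\{-R,\dots,R\}$ for all $c$.
\item[(II)] The same, except that $J_{c_1}=\{1\}$ and $J_{c_2}=\{1/q\}$ for two points $c_1,c_2\in A$. Here $q\ge|\E|+2$, and no line of $\E$ passes through $(c_2,0)$.
\end{itemize}
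A fan tropical curve with admissible directions is \textbf{of type $J$} if $\omega_{c,\gamma}>0$ exactly when $\gamma\in J_c$, and if $\omega_{\infty,\pm R}\ge n/5$. A sum of curves of type $J$ is of type $J$.

\begin{lemma}\label{l:type}
Let $n$ be large with respect to $R$. Let $d\ge0$ and $(w_c)_{c\in\overline A}$ be integers with $\sum w_c=d$ and $|w_c|\le Rn/2$. In case (II), assume that $w_{c_1}=qw_{c_2}=n$. Then there is a curve of type $J$ with these invariants.
\end{lemma}

\begin{proof}
Suppose that $J_c=\{-R,\dots,R\}$. Write $w_c$ as a sum of $n-2R+1$ integers in $J_c$, all but at most one of them equal to $\pm R$. Add to this sum each $j$ with $|j|<R$ once, and let $\omega_{c,j}$ be the number of occurrences of $j$. For large $n$ we have $\omega_{c,\pm R}\ge n/5$. In case (II), put $\omega_{c_1,1}=n$ and $\omega_{c_2,1/q}=n/q$. The other weights are given by \eqref{e:bal}, and $\omega(u'_1)\ge Rn/5-\mu n>0$.
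\end{proof}

\subsection{A compactification}
Start with the $\CC P^1$-bundle over the $x$-line whose fibre coordinate is $(y-1)/M(x)$ over $\CC$, and $y$ near $x=\infty$. Put $\tilde J_c=J_c$, except that in case (II)
$$\tilde J_{c_2}=\{0,\tfrac1q,\tfrac1{q-1},\dots,\tfrac12,1\}.$$
The vectors $(0,\pm1)$ and $(i,j)$, for $j/i\in\tilde J_c$, span a unimodular fan in a half-plane. Modify the fibre over $c$ torically according to this fan, in the coordinates $(x-c,y)$, or $(1/x,y)$ if $c=\infty$. We get a non-singular rational projective surface $\X$. Its fibre over $c$ is a chain $\sum_{\gamma=j/i\in\tilde J_c}iE_{c,\gamma}$.

Let $F$ be the class of a fibre, let $F_\rho$ be the fibre over a root $\rho$ of $M$, and let $W_0,W_1,W_\infty$ be the sections $y=0,1,\infty$. The scheme $W_0\cap W_\infty$ is identified by $x$ with $\{M=0\}$. We have
\begin{equation}\label{e:divy}
\dv(y)=W_0-W_\infty+\sum_{c,\,\gamma=j/i}jE_{c,\gamma},
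\end{equation}
and therefore
\begin{equation}\label{e:self}
W_0.W_\infty=\mu,\qquad W_0^2=\mu-\sum_c\max\tilde J_c,\qquad W_\infty^2=\mu+\sum_c\min\tilde J_c.
\end{equation}

Let $\P^\circ$ be the plane obtained by removing the lines of $\E$ from $\P$, and let $D$ be the reduced divisor $\X\setminus\P^\circ$. Its components are non-singular rational curves. If a curve in $\X$ avoids the singular points of $D$, the direction of each of its punctures depends only on the component of $D$ which contains it. In $\trp(\P)$, the components $E_{c,\gamma}$, $F_\rho$ and $W_{c'}$ have directions $v_{c,\gamma}$, $v_\rho$ and $u'_{c'}$.

We order the components of $D$ as follows: first $W_0$ and $W_\infty$, then the curves $E_{c,\gamma}$, and finally the $F_\rho$, the section $W_1$ and the closures of the lines of $\E$. The components of this last group are called \textbf{free}. For a free component $E$, we put $\sigma_E=1+D'.E$, where $D'$ is the sum of the preceding components. In case (II), the number $\sigma_E$ does not depend on $q$.

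\begin{thm}\label{t:conv}
For every curve $C$ of type $J$ there is an integer $m_0$ with the following property. Let $m\ge m_0$, let $C'$ be empty or of type $J$, and put $C''=mC+C'$. Let $G$ be a polynomial of degree $d(C'')$ such that $G\equiv\Phi_{C''}\pmod M$. Assume that $G$ has no root in $A$, nor at the abscissa of a vertical line of $\E$.

Then there is a reduced irreducible curve $\overline\C\subset\X$, avoiding the singular points of $D$, such that $\overline\C\cap\P$ tropicalises to $C''$.

If $C'$ is empty, then $\overline\C$ can be chosen non-singular and such that $\overline\C\cap D$ consists of the roots of $G$ on $W_\infty$, one point on each $E_{c,\gamma}$ with $\gamma\in J_c$, and $\sigma_E$ points on each free component $E$.
\end{thm}

The proof uses two lemmas.

\subsection{The line bundle of a tropical curve}
For a curve $C$ of type $J$, put
$$\varphi_c(i,j)=\frac12\sum_{\gamma'=j'/i'}\omega_{c,\gamma'}\,|i'j-j'i|$$
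and
$$L_C=\frac n2(W_0+W_\infty)+\sum_{c,\,\gamma=j/i}\varphi_c(i,j)E_{c,\gamma}+\Big(\frac d2-\mu n\Big)F.$$
This class is additive in $C$.

\begin{lemma}\label{l:bundle}
The class $L_C$ is integral, nef and big, and satisfies
$$L_C.E_{c,\gamma}=\omega_{c,\gamma},\qquad L_C.W_0=0,\qquad L_C.W_\infty=d.$$
It is positive on every other irreducible curve. If $G\equiv\Phi_C\pmod M$ has degree $d$, then the restriction of $L_C$ to $W_0\cup W_\infty$ has a section whose divisor is the divisor of zeros of $G$, placed on $W_\infty$.
\end{lemma}

\begin{proof}
Let $\xi_-,\xi,\xi_+$ be consecutive rays of the fan at $c$, where $\xi$ corresponds to $E=E_{c,\gamma}$. Then $\xi_-+\xi_++(E^2)\xi=0$. Since $\varphi_c(0,\pm1)=n/2$, we have
$$L_C.E=\varphi_c(\xi_-)+\varphi_c(\xi_+)+(E^2)\varphi_c(\xi).$$
Only the term $\gamma'=\gamma$ of $\varphi_c$ contributes, and it gives $\omega_{c,\gamma}$. At the two ends of the chain, $\varphi_c$ takes the values $\frac12(n\max\tilde J_c-w_c)$ and $\frac12(w_c-n\min\tilde J_c)$. Together with \eqref{e:bal} and \eqref{e:self}, this gives $L_C.W_0=0$ and $L_C.W_\infty=d$. The curves $W_0$ and $E_{c,\gamma}$ generate the unimodular lattice $\operatorname{Pic}\X$, so $L_C$ is integral.

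For all $j$ we have $\varphi_\infty(1,j)\ge Rn/5>\mu n$. Hence $L_C$ is the sum of $\varepsilon F$, for some $\varepsilon>0$, and of an effective $\QQ$-divisor supported on $W_0$, $W_\infty$ and the $E_{c,\gamma}$. So $L_C$ is positive on the other horizontal curves, and it has degree $n>0$ on the other fibres. It follows that $L_C$ is nef and that $L_C^2\ge\varepsilon n>0$.

Since $(L_C-nW_1).F=0$, we can represent $L_C$ by a divisor $B=nW_1+V$, where $V$ is an integer combination of the $E_{c,\gamma}$. Let $B_0$ and $B_\infty$ be the restrictions of $B$ to $W_0$ and $W_\infty$. They are divisors on the $x$-line supported on $\overline A$.

The part of $B.\dv(y)$ lying over a point $c\in\overline A$ vanishes, because the $E_{c,\gamma}$ are complete curves and $y=1$ on $W_1$. By \eqref{e:divy}, this means that $B_\infty-B_0=\sum_{c\in\overline A}w_c[c]$. As $B_0$ has degree 0, there is a rational function $f_0$ with divisor $-B_0$. Put $f_\infty=f_0G/\Phi_C$. Then $\dv(f_\infty)+B_\infty$ is the divisor of zeros of $G$, and $f_\infty\equiv f_0\pmod M$. So $f_0$ and $f_\infty$ glue to the required section.
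\end{proof}

Let $\N$ be the union of the curves on which $L_C$ has degree 0. It consists of $W_0$, of $W_\infty$ if $d(C)=0$, and in case (II) of the components over $c_2$ other than $E_{c_2,1/q}$.

We use the Kawamata--Viehweg theorem for surfaces \cite[Theorem 5.1]{Sa}: if $T$ is a nef and big $\QQ$-divisor on a non-singular projective surface, then $H^1(K+\lceil T\rceil)=0$.

\begin{lemma}\label{l:van}
There is an integer $m_0$ such that, for every $m\ge m_0$ and every nef divisor $L'$, the divisor $L=mL_C+L'$ has the following properties. The group $H^1(\X,L-D)$ vanishes, and sections of $L-D$ take arbitrary values at any two distinct points of $\X\setminus\N$.
\end{lemma}

\begin{proof}
We first find a $\QQ$-divisor $\Delta$, supported on $\N$ and with coefficients in $[0,1)$, such that
\begin{equation}\label{e:neg}
(K_\X+D+\Delta).E<0\qquad\text{for every component $E$ of $\N$.}
\end{equation}
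Recall that $(K_\X+D).E=(D-E).E-2$.

Give the coefficient $\frac12$ to each $W\in\{W_0,W_\infty\}$ contained in $\N$. Such a section meets each reduced fibre once, and meets every other horizontal component of $D$ at most $\mu+1$ times. So $(D-W).W$ is bounded in terms of $M,A,\E$. On the other hand $W^2\le\mu+1-R$ by \eqref{e:self}. Hence \eqref{e:neg} holds for $W$, whatever the other coefficients are, as soon as $R_0$ is large enough.

In case (II), give the coefficient $\frac12(1-j^2/q^2)$ to $E_{c_2,1/j}$ for $1\le j<q$. These curves form a chain of $(-2)$-curves joining $W_0$ to $E_{c_2,1/q}$, and meet no other component of $D$. On each of them the left hand side of \eqref{e:neg} equals $-1/q^2$. Finally, $E_{c_2,0}$ has self-intersection $-q$. If we give it the coefficient $\varepsilon$, the left hand side of \eqref{e:neg} is at most $|\E|+\frac32-\varepsilon q$. This is negative for $\varepsilon$ close to 1.

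Now let $T$ be any $\QQ$-divisor which is positive on the components of $\N$. For large $m$ the divisor $mL_C+T$ is big, so it is positive on all but finitely many curves. Increasing $m$ makes it positive on all curves, hence ample by Nakai's criterion. We apply this remark twice.

First, by \eqref{e:neg}, there is $m_1$ such that $m_1L_C-K_\X-D-\Delta$ is ample. Secondly, $\N$ is negative definite by the Hodge index theorem, so it supports an effective divisor which is negative on all its components. After multiplying, we obtain $m_2L_C=4H+Z$, where $H$ is very ample and $Z$ is effective with support in $\N$.

Blow up two points of $\X\setminus\N$, and let $\Gamma$ be the sum of the exceptional curves. The divisor $m_2L_C-2\Gamma=(4H-2\Gamma)+Z$ is nef, since $4H-2\Gamma$ is nef and $m_2L_C-2\Gamma$ has degree 0 on the components of $Z$. So for $m\ge m_1+m_2$, both $L-K_\X-D-\Delta$ and its pull-back minus $2\Gamma$ are nef and big. The vanishing theorem gives $H^1(L-D)=0$ on $\X$ and $H^1(L-D-\Gamma)=0$ on the blow-up. This proves the lemma.
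\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
Let $L=L_{C''}$. By Lemma \ref{l:bundle}, it has a section $\psi$ on $W_0\cup W_\infty$ whose zeros are the roots of $G$. These are non-singular points of $D$. We extend $\psi$ to $D$ one component at a time, without ever creating a zero at a singular point of $D$. To extend it from $D'$ to $D'+E$, it is enough to find a section on $E$ which agrees with $\psi$ on the scheme $D'\cap E$.

The curves $E_{c,\gamma}$ with $\gamma\notin J_c$ form two chains, each attached to $W_0\cup W_\infty$ at a single point, and $L$ has degree 0 on them. So $\psi$ extends to these curves without zeros.

If $\gamma\in J_c$, then $L$ has degree $\omega\ge m$ on $E_{c,\gamma}$. This curve meets the preceding components transversally, and at most at the points $t=0,\infty$ of a toric coordinate $t$. A section $\alpha(t-\xi)^\omega$ can take any two non-zero values at these points, with $\omega$ possible values of $\xi$. For large $m$, one of these is a non-singular point of $D$.

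Let $E$ be a free component, and put $l=D'.E$. The degree $\omega$ of $L$ on $E$ is at least $m$, which we may assume larger than $l$. Choose on $E$ a non-singular point $\xi$ of $D$, and look for a section of the form $(t-\xi)^{\omega-l}P$ with $P$ of degree $l$. The solutions $P$ form a pencil $P_0+\alpha P_1$, where $P_1$ defines $D'\cap E$ and $P_0$ does not vanish on $D'\cap E$. This pencil has no base point. So a general $P$ has $l$ simple roots, different from $\xi$ and from the singular points of $D$. The resulting section has $\sigma_E$ distinct zeros on $E$.

By Lemma \ref{l:van}, the section $\psi$ extends to $\X$. Consider the linear system spanned by all its extensions. It contains $D+|L-D|$. Hence its only base points are the zeros of $\psi$, and it is not composed with a pencil. By Bertini's theorems, a general member $\overline\C$ is reduced, irreducible, and non-singular outside $D$. Its tropical curve has admissible directions and weights $L.E_{c,\gamma}$, so it is $C''$.

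If $C'$ is empty, no zero of $\psi$ lies on $\N$. At each zero some section of $L-D$ does not vanish, so a general $\overline\C$ is non-singular there too.
\end{proof}

\section{Stars in planes}\label{s:stars}

\subsection{Polynomials with few distinct roots}
We will twice use the following fact.

\begin{lemma}\label{l:few}
A rational function $f\equiv1\pmod{x^k}$ with fewer than $k$ distinct zeros and poles in $\CC$ is equal to $1$.
\end{lemma}

\begin{proof}
The numerator of $xf'/f$ has degree less than $k$ and is divisible by $x^k$.
\end{proof}

Fix $r\ge4$, and put
$$s_i=2^{r+1}+2^i\quad(0\le i\le r),\qquad b=s_r,\qquad a=3b+1,\qquad e=a+b,\qquad k=3a+2b+1.$$
We have $2b/3<s_i\le b$, and the sums $s_i+s_j$ with $i\le j$ are distinct. We consider vectors $\bt=(t_*,(t_i),(t_{ij}))$ with $0\le i,j\le r$ and $t_{ij}=t_{ji}$. For such a vector, put
$$T_1=\sum_it_ix^{s_i},\qquad T_2=\sum_{i,j}t_{ij}x^{s_i+s_j},\qquad
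\lambda(\bt)=\sum_{h=1}^3\frac{x^{ha}}h\Big(t_*+hT_1+\binom h2T_2\Big).$$
The polynomial $\lambda(\bt)$ is linear in $\bt$. For $z\in\QQ^{r+1}$, let
$$\bt(z)=(1,(z_i),(z_iz_j)),\qquad G_z=1-x^a\Big(1+\sum_iz_ix^{s_i}\Big).$$
Expanding the logarithm gives $G_z\equiv\exp(-\lambda(\bt(z)))\pmod{x^k}$. The next lemma is a converse which requires no assumption on the multiplicities of the roots.

\begin{lemma}\label{l:gap}
Let $G$ be a non-constant polynomial with at most $e$ distinct roots, and let $\bt$ be an integer vector such that $G\equiv\exp(-\lambda(\bt))\pmod{x^k}$. Then $t_*\ne0$, and for $z_i=t_i/t_*$ we have $\bt=t_*\bt(z)$ and $G=G_z^{t_*}$.
\end{lemma}

\begin{proof}
Let $\theta=x\frac d{dx}$. Write $-\theta G/G=U/V$, where $U$ and $V$ have degree at most $e$ and $V(0)=1$. Then
$$U\equiv V(x^aN_1+x^{2a}N_2+x^{3a}N_3)\pmod{x^k},\qquad
N_h=at_*+(ha+\theta)\Big(T_1+\frac{h-1}2T_2\Big).$$
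Note that $\deg N_1\le b$ and $\deg N_2\le2b$. We get successively $U=x^aU_1$ with $\deg U_1\le b$, then $U_1-VN_1=x^aU_2$ with $\deg U_2\le2b$, and then
$$U_2\equiv V(N_2+x^aN_3)\pmod{x^{a+2b+1}}.$$
Multiply by $N_1$ and substitute $VN_1=U_1-x^aU_2$. This gives
$$N_1U_2-U_1N_2\equiv x^a(U_1N_3-U_2N_2)\pmod{x^{a+2b+1}}.$$
The left hand side has degree at most $3b<a$, so $U_1N_3\equiv U_2N_2\pmod{x^{2b+1}}$. Since $U_1\equiv VN_1$ and $U_2\equiv VN_2$ modulo $x^a$, we obtain $N_1N_3\equiv N_2^2\pmod{x^{2b+1}}$. Equivalently,
$$N_1(N_3-2N_2+N_1)\equiv(N_2-N_1)^2\pmod{x^{2b+1}}.$$
Now $N_3-2N_2+N_1=aT_2$ and $N_2-N_1=aT_1+\frac12(2a+\theta)T_2$. The polynomials $T_1$ and $T_2$ vanish at 0 to orders greater than $2b/3$ and $4b/3$. So the congruence reduces to the equality
$$t_*T_2=T_1^2.$$

If $t_*=0$, then $T_1=0$ and $N_1=0$. Then $x^a$ divides $U_1$, so $U=0$ and $G$ is constant, a contradiction. Hence $t_*\ne0$. Comparing coefficients gives $t_*t_{ij}=t_it_j$, that is $\bt=t_*\bt(z)$. Finally $G=G_z^{t_*}$ by Lemma \ref{l:few}, because $2e<k$.
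\end{proof}

\subsection{Encoding a recursively enumerable set}
Let $\S$ be as in Theorem \ref{t:main}. It is Diophantine by \cite{Ma}. Introducing unknowns for products, we find $r\ge 4$ and a finite system of equations of degree at most 2 in $z_2,\dots,z_{r-2}$, with integer coefficients, which has an integer solution with $z_2=q$ if and only if $q\in\S$. We add the unknowns $z_0,z_1,z_{r-1},z_r$ and the equation
$$z_r=z_2z_{r-1}.$$
Each equation is a linear condition on $\bt(z)$. Let $\Lambda$ be the lattice of all integer vectors $\bt$ satisfying these linear conditions. The coordinates $t_{rr}$ and $t_{r-1,r}$ do not occur in them. So $\Lambda$ has a basis $\bt^1,\dots,\bt^l$ in which the first two coordinates of a vector $\bt$ are $t_{rr}$ and $t_{r-1,r}$.

Choose distinct primes $p_2,\dots,p_{r-2}$, and put
$$\pi(\bt)=\prod_{i=2}^{r-2}p_i^{t_i},\qquad M=x^k(x-1).$$

\begin{lemma}\label{l:clusters}
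There are non-constant polynomials $P_1,\dots,P_l\in\QQ[x]$ with
$$P_\alpha\equiv\exp(-\lambda(\bt^\alpha))\pmod{x^k},\qquad P_\alpha(1)=\pi(\bt^\alpha),$$
such that $P_1\cdots P_l$ has simple roots, and its Galois group is the product of the symmetric groups on the roots of the $P_\alpha$.
\end{lemma}

\begin{proof}
Let $P_\alpha^0$ be the solution of degree at most $k$ of the two conditions. It is prime to $M$. Put $P_\alpha=P^0_\alpha+(\xi_\alpha+\eta_\alpha x)M$, where the $\xi_\alpha$ and $\eta_\alpha$ are independent indeterminates. The roots of $P_\alpha$ are the abscissae of the intersection points of the irreducible plane curve $y=-P^0_\alpha/M$ with a generic line. By the uniform position theorem \cite[Chapter III, \textsection1]{ACGH}, their monodromy group is the full symmetric group. So the generic product has the required Galois group. Hilbert's irreducibility theorem gives rational values of the indeterminates for which the group is the same.
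\end{proof}

Let $A$ be the set of roots of $P_1\cdots P_l$. Choose a root $c_1$ of $P_1$ and a root $c_2$ of $P_2$. We call \textbf{$q$-solution} a pair $(w,G)$, where $w\in\ZZ^A$ and $G\in\CC[x]$ is non-constant with at most $e$ distinct roots, none of them in $A$, such that
$$\prod_{c\in A}(1-x/c)^{w_c}\equiv G\pmod M,\qquad w_{c_1}=qw_{c_2}>0.$$

\begin{prop}\label{p:enc}
Let $q\ge2$.
\begin{enumerate}
\item If there is a $q$-solution, then $q\in\S$.
\item There is a constant $\beta$, independent of $q$, with the following property. If $q\in\S$, there is a $q$-solution such that $\deg G$ and all the $|w_c|$ are at most $\beta w_{c_1}$, and such that $G$ has exactly $e$ distinct roots. These roots can be chosen outside any given finite set.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $c$ and $c'$ be two roots of the same $P_\alpha$. There is an automorphism $\tau$ of $\CC$ which exchanges them and fixes the rest of $A$. Comparing the congruence with its image under $\tau$, we get
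$$\Big(\frac{1-x/c}{1-x/c'}\Big)^{w_c-w_{c'}}\,\frac{G^\tau}G\equiv1\pmod{x^k}.$$
Since $2e+2<k$, this function is equal to 1 by Lemma \ref{l:few}. Neither $G$ nor $G^\tau$ vanishes on $A$, so $w_c=w_{c'}$.

Thus $w$ takes a constant value $w_\alpha$ on the roots of $P_\alpha$. The vector $\bt=\sum w_\alpha\bt^\alpha\in\Lambda$ satisfies $G\equiv\exp(-\lambda(\bt))\pmod{x^k}$ and $G(1)=\pi(\bt)$. By Lemma \ref{l:gap}, we have $\bt=t_*\bt(z)$ and $G=G_z^{t_*}$, where $z$ is a rational solution of our equations. Taking $p_i$-adic valuations in $G_z(1)^{t_*}=\pi(\bt)$, we find that $z_i=\ord_{p_i}G_z(1)$ is an integer for $2\le i\le r-2$.

The condition $w_{c_1}=qw_{c_2}>0$ gives $z_r^2=qz_{r-1}z_r\ne0$. Since $z_r=z_2z_{r-1}$, we get $z_2=q$, and so $q\in\S$.

(2) Take an integer solution $z_2=q,z_3,\dots,z_{r-2}$. Let $z_r$ be a large integer, let $z_{r-1}=z_r/q$, and let $z_0\in[0,1]$ be rational. Define $z_1$ by
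$$G_z(1)=-\sum_{i=0}^rz_i=\prod_{i=2}^{r-2}p_i^{z_i}.$$
If $z_r$ is large enough, then $|z_i|\le2z_r$ for all $i$.

When $z_0$ varies, the polynomial $G_z$ of degree $e$ changes by multiples of $x^{a+s_0}(1-x)$, and it does not vanish at 0 or 1. So for all but finitely many $z_0$, it has $e$ simple roots, outside $A$ and outside the given finite set.

Choose an integer $t_*>0$ such that $\bt=t_*\bt(z)$ is integral, and write $\bt=\sum w_\alpha\bt^\alpha$. Put $G=G_z^{t_*}$, and put $w_c=w_\alpha$ for each root $c$ of $P_\alpha$. This is a $q$-solution. All the entries of $\bt$ are at most $4t_{rr}=4w_{c_1}$ in absolute value, which gives $\beta$.
\end{proof}

\subsection{Undecidability}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\P=\P_{M,A}$, $\E=\emptyset$, and $R\ge\max(R_0,2\beta(|A|+1))$. For $q\ge2$, we use the slopes of case (II) of Section \ref{s:conv}. Let $\Sigma_q$ consist of
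\begin{itemize}
\item one copy of $v_{c,\gamma}$ for each $c\in\overline A$ and $\gamma\in J_c$;
\item $e$ copies of $u'_\infty$;
\item $\sigma_E$ copies of the direction of each free component $E$.
\end{itemize}
The only vector which depends on $q$ is $v_{c_2,1/q}=qu_{c_2}+u'_0$.

Suppose that $\Sigma_q$ is coarsely approximable, with any weights. By \eqref{e:bal} we have $w_{c_1}=qw_{c_2}=n>0$. So Proposition \ref{p:norm} provides a $q$-solution, and $q\in\S$ by Proposition \ref{p:enc}.

Conversely, let $q\in\S$, and let $(w,G)$ be given by Proposition \ref{p:enc}(2). Put $n=w_{c_1}$, $d=\deg G$ and $w_\infty=d-\sum_{c\in A}w_c$. Multiplying $w$ by an integer and raising $G$ to the same power, we may assume that $n$ is large. By our choice of $R$, Lemma \ref{l:type} gives a curve $C$ of type $J$ with these invariants. Apply Theorem \ref{t:conv} to $mC$ and $G^m$. We obtain a non-singular irreducible curve whose punctures have exactly the directions listed in $\Sigma_q$.

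The last assertion follows by taking for $\S$ a set which is not recursive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pairs}]
Take $\S$ non-recursive. Let $\A_0$ consist of the line at infinity and the lines $x=c$ for $c\in A\cup\{0,1\}$. There is a finite arrangement $\A_1\supset\A_0$ such that every complex arrangement with the same matroid is projectively equivalent to $\tau(\A_1)$, for some automorphism $\tau$ of $\CC$. This is the classical von Staudt construction, see \cite{ML}. One adds a projective frame and a line $x=\vartheta$ with $\QQ(\vartheta)=\QQ(A)$. One then adds the ruler constructions of the sums and products which express the elements of $A$, and the minimal equation of $\vartheta$, in terms of $\vartheta$.

Replace the coordinate $y$ by a general affine function. Then the lines $y=0,1$ are not in $\A_1$, and no line of $\E=\A_1\setminus\A_0$ passes through $(c_2,0)$. Let $P=\trp(\P^\circ)$. For $q\ge|\E|+2$, define a star $\Sigma_q^\circ$ in $P$ by the same rule as above, using the directions in $P$ of the components of $D$. Again only one of its vectors depends on $q$, and it does so affinely. If $q\in\S$, the previous proof shows that $\Sigma^\circ_q$ is finely approximable in $\P^\circ$.

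Conversely, any plane with the same matroid as $\P^\circ$ is an open subset of $\P_{M,\tau(A)}$ for some $\tau$, in suitable coordinates. Given an approximation of $\Sigma^\circ_q$ in this plane, fill in the punctures whose directions are those of the lines of $\E$. We get a proper map to $\P_{M,\tau(A)}$ to which Proposition \ref{p:norm} applies. The image of the resulting congruence under $\tau^{-1}$ is a $q$-solution, so $q\in\S$.
\end{proof}

\begin{rem}
If $\S$ is not recursive, the least genus of an approximation of $\Sigma_q$, for $q\in\S$, is not bounded by any computable function of $q$. Indeed, by the Riemann--Hurwitz formula for $x$, a bound on the genus gives a bound on $n$. This bounds $w$ and $\deg G$, and the existence of a $q$-solution within these bounds is decidable by elimination theory.
\end{rem}

\section{Application to curves with prescribed weights}\label{s:weights}

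In this section we fix $Q=\sum Q_\alpha z^\alpha\in\ZZ[z_1,\dots,z_r]$. The numerical notation of Section \ref{s:stars} is no longer in force.

\begin{lemma}\label{l:series}
There is an even integer $h\ge4$ with the following property. For every integer $\kappa\ge1$, there are $\Psi_0,\dots,\Psi_r\in1+\kappa x\ZZ[x]$, with logarithms in $\kappa x\ZZ[x]$ modulo $x^{h+1}$, such that for all $z\in\NN^r$
$$\Psi_0\Psi_1^{z_1}\cdots\Psi_r^{z_r}\equiv H_z+\kappa'Q(z)x^h\pmod{x^{h+1}}.$$
Here $\kappa'\ne0$ is a constant, and $H_z\in1+\kappa x\ZZ[x]$ has degree $h-1$ and leading coefficient $h!\,\kappa$.
\end{lemma}

\begin{proof}
Let $\delta=\max(1,\deg Q)$, and let $T>2\delta(\delta+1)^{r-1}$ be even. Put $s_i=T+2(\delta+1)^{i-1}$ and $h=(\delta+1)T$. For $\alpha\in\NN^r$, the even numbers $s\cdot\alpha$ are distinct and less than $h$ when $|\alpha|\le\delta$, and are greater than $h$ when $|\alpha|>\delta$.

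Put $\eta=h!\,\kappa$, and define modulo $x^{h+1}$
$$\Psi_0=1+\eta\Big(x^{h-1}+\sum_\alpha\alpha!\,Q_\alpha\,\eta^{\delta-|\alpha|}x^{h-s\cdot\alpha}\Big),\qquad
\Psi_i=\exp(\eta x^{s_i})\quad(i\ge1).$$
The factor $h!$ in $\eta$ gives the divisibility statements. We have
$$\prod_{i\ge1}\Psi_i^{z_i}\equiv\sum_{|\alpha|\le\delta}\frac{\eta^{|\alpha|}z^\alpha}{\alpha!}\,x^{s\cdot\alpha}.$$
So the coefficient of $x^h$ in the full product is $\eta^{\delta+1}Q(z)$, and its only term of odd degree is $\eta x^{h-1}$.
\end{proof}

Let $A=\{1,\dots,\ell\}$ with $\ell\ge h$. By the Vandermonde determinant, the homomorphism
$$\ZZ^A\to x\QQ[x]/(x^{h+1}),\qquad w\mapsto\log\prod_{c\in A}(1-x/c)^{w_c}=-\sum_{j=1}^h\frac{x^j}j\sum_{c\in A}w_cc^{-j}$$
has rank $h$. Its image therefore contains $\kappa_0x\ZZ[x]$ for some integer $\kappa_0\ge2$. Hence if $\kappa_0$ divides $\kappa$, there are vectors $w^{(i)}$ such that
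\begin{equation}\label{e:wi}
w^{(i)}\in\frac\kappa{\kappa_0}\ZZ^A,\qquad\prod_{c\in A}(1-x/c)^{w^{(i)}_c}\equiv\Psi_i\pmod{x^{h+1}}.
\end{equation}

\subsection{Fan tropical curves with a fixed support}

\begin{proof}[Proof of Theorem \ref{t:weights}]
Take $\ell=h$, $\kappa=\kappa_0$, $M=x^{h+1}$ and $\P=\P_{M,A}$. We use case (I) of Section \ref{s:conv}, with $\E=\emptyset$. By Lemma \ref{l:type}, there are curves $B,C_0',C_1,\dots,C_r$ of type $J$ whose invariants $((w_c)_{c\in A},d)$ are respectively
$$(0,0),\qquad(w^{(0)},h-1),\qquad(w^{(1)},0),\ \dots,\ (w^{(r)},0).$$
Let $m_0$ be given by Theorem \ref{t:conv} for the curve $B$, and put $C_0=m_0B+C'_0$. All the curves $C_z$ have the same support, and satisfy
$$d(C_z)=h-1,\qquad\Phi_{C_z}\equiv H_z+\kappa'Q(z)x^h\pmod M.$$

If $C_z$ is coarsely approximable, then $Q(z)=0$ by Proposition \ref{p:norm}. If $Q(z)=0$, Theorem \ref{t:conv} applies with $G=H_z$. Indeed $H_z\equiv1\pmod\kappa$, so it has no integer root.

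Finally, if $m\ge2$ then $m(h-1)\ge h+1$. So there is a polynomial of degree $m(h-1)$ which is congruent to $\Phi_{C_z}^m$ and has no root in $A$, and Theorem \ref{t:conv} applies to $mC_z$.
\end{proof}

\subsection{Rational curves in the standard plane}\label{s:std}
The plane $\P_0$ has no lines marking the points of $A$. Instead, we make one of the coordinates a Belyi function whose zeros and poles mark them.

\begin{proof}[Proof of Theorem \ref{t:standard}]
Put $k=h+1$, $e=h-1$ and $\ell=h^2+1$, so that $k$ and $\ell$ are coprime. Let $b_c=(-1)^ck\binom\ell c$ for $0\le c\le\ell$. Suppose that $w\in\ZZ^A$ satisfies $|w_c|>|b_c|$ for all $c\in A$, and $\sum w_c<-\ell$. We define a tropical morphism $f(w)$ by listing the opposites of its vectors, that is, the prescribed orders of $(X_1,X_2,X_3)$:
\begin{itemize}
\item $(0,k,k)$ and $(e-\sum w_c,\,0,\,\ell)$, once each;
\item $(w_c,\,b_c,\,\min(0,w_c,b_c))$, for each $c\in A$;
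\item $(-1,0,-1)$, repeated $e$ times;
\item $(0,0,1)$, repeated $e-k-\ell-\sum_c\min(0,w_c,b_c)$ times.
\end{itemize}
The last number is positive, the list is balanced, and all the vectors lie in $\trp(\P_0)$.

\smallskip
\emph{Step 1: a necessary condition.}
Suppose that $f(w)$ is approximated by a rational curve. Place the first two punctures at $x=0$ and $x=\infty$, and let $\xi_c$ be the puncture indexed by $c\in A$. The function $1-X_2=X_1+X_3$ vanishes to order $\ell$ at infinity, so
$$\sum_{c\in A}b_c\,\xi_c^j=0\qquad\text{for }1\le j<\ell.$$
Where the $\xi_c$ are distinct, the Jacobian matrix of this system has rank $\ell-1$. Hence up to scaling there are only finitely many possibilities for $\xi$, and they do not depend on $w$. We choose representatives with algebraic coordinates.

Moreover $X_1\equiv1\pmod{x^k}$, and $X_1$ is the quotient of $\prod(1-x/\xi_c)^{w_c}$ by a polynomial of degree $e$. So the coefficient $\Theta_\xi(w)$ of $x^h$ in $\prod(1-x/\xi_c)^{w_c}$ vanishes. Note that $\Theta_\xi$ is a polynomial in $w$.

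\smallskip
\emph{Step 2: choice of the family.}
Let
$$\mathcal K=\Big\{w\in\QQ^A\ \Big|\ \sum_cw_cc^{-j}=0\text{ for }1\le j\le h\Big\}.$$
We claim that $\Theta_\xi$ vanishes identically on $\mathcal K$ only if $\xi$ is proportional to $(1,\dots,\ell)$. Up to non-zero constants, its homogeneous parts of degrees $1$ and $h$ are $\sum w_c\xi_c^{-h}$ and $(\sum w_c\xi_c^{-1})^h$. If both vanish on $\mathcal K$, then $\xi_c^{-1}=U(1/c)$ and $\xi_c^{-h}=V(1/c)$, where $U$ and $V$ are polynomials of degree at most $h$ without constant term. Since $\ell>h^2$, we get $U^h=V$. So $U$ is linear, which proves the claim.

Fix a prime $p>\ell$ and an embedding of $\overline\QQ$ in $\overline\QQ_p$. Neither a coordinate $w_c$ nor the sum $\sum w_c$ vanishes identically on $\mathcal K$. So we can choose $w^*\in\mathcal K\cap p\ZZ^A$, with non-zero coordinates and negative sum, such that $\Theta_\xi(w^*)\ne0$ for each of our finitely many $\xi$ not proportional to $(1,\dots,\ell)$. For large $g$, these $\Theta_\xi$ remain non-zero on $w^*+p^g\ZZ^A$.

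Take $\kappa=p^g\kappa_0$, where $g$ is large and $\ord_p\kappa$ is prime to $e$. With the vectors of \eqref{e:wi}, put
$$w(z)=w^*+(w^{(0)}+mp^gw^*)+\sum_{i=1}^rz_i(w^{(i)}+mp^gw^*).$$
Choose $m$ so large that each bracket has the signs of $w^*$ and satisfies the inequalities required of $w$. Then $f_z=f(w(z))$ depends affinely on $z\in\NN^r$. If $f_z$ is approximable by a rational curve, then $\xi$ is proportional to $(1,\dots,\ell)$, and Step 1 gives $Q(z)=0$.

\smallskip
\emph{Step 3: construction of the curve.}
Suppose that $Q(z)=0$, write $w=w(z)$, and put
$$X_1=\frac1{H_z}\prod_{c\in A}(1-x/c)^{w_c},\qquad X_2=\prod_{c=0}^\ell(x-c)^{b_c},\qquad X_3=1-X_1-X_2.$$
Then $X_1\equiv1\pmod{x^k}$ and $X_2(\infty)=1$, and
\begin{equation}\label{e:belyi}
\frac{X_2'}{X_2}=\frac{(-1)^\ell\,k\,\ell!}{x(x-1)\cdots(x-\ell)}.
\end{equation}
The $p$-adic Newton polygon of $H^*(t)=t^eH_z(1/t)$ is the segment from $(0,\ord_p\kappa)$ to $(e,0)$, which has no interior lattice point. So $H^*$ is irreducible over $\QQ_p$, and $H_z$ has $e$ simple roots, none of them $p$-integral. The orders of the $X_i$ at these roots, at the points of $A$ and at infinity are therefore the prescribed ones. It remains to show that $\ord_0X_3=k$, and that the other zeros of $X_3$ in $\CC$ are simple.

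Modulo $p$, the function $X_1$ is a $p$-th power, so $X_3'\equiv-X_2'$. By \eqref{e:belyi}, the reduction of $X_3$ has order exactly $k$ at $0$, and has only simple zeros outside $\{0,\dots,\ell,\infty\}$. At $c\in A$ it has the same order as $X_3$, because $0$, $w_c$ and $b_c$ are distinct. Since $\ord_0X_3\ge k$, this proves the assertion for $p$-integral zeros.

For the other zeros we use $t=1/x$. We have $1-X_2=t^\ell\varepsilon_1$ and $X_1=t^{e-\sum w_c}\varepsilon_2/H^*$, where $\varepsilon_1$ and $\varepsilon_2$ are units of $\ZZ_p[[t]]$. So the zeros of $X_3$ with $0<|t|_p<1$ are the zeros of
$$H^*-t^{\,e-\ell-\sum w_c}\,\varepsilon_2/\varepsilon_1.$$
The exponent is greater than $e$. Hence the Weierstrass polynomial of this series has the same Newton polygon as $H^*$. It is irreducible over $\QQ_p$, so these zeros are simple. Thus $(X_1,X_2,X_3)$ approximates $f_z$.

Finally, consider any approximation of $f_z$. Each of the first two punctures is the only one in its direction. So the map onto the normalisation of the image is totally ramified at both of them. Its degree divides $k$ and $\ell$, and is therefore 1.
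\end{proof}

\subsection{Two open cases}
The plane of Theorem \ref{t:main} is the complement of a very large number of lines. We do not know whether approximability of stars is decidable in the standard plane $\P_0$. Our proof also uses in an essential way that a star bounds the number of punctures. It leaves open the problem in which only the support of an embedded fan curve in a plane is given.

\end{document}
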